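\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\subjclass[2020]{05C55, 05C65, 05D10, 05D40}
\title{Random tournaments and hypergraphs with a forbidden link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fox and He proved that the smallest independence number of an $N$-vertex $3$-uniform hypergraph with no three edges on four vertices is $\Theta(\log N/\log\log N)$. We give a short elementary proof. The construction takes $\Theta(\log\log N)$ independent random tournaments and keeps the triples that are cyclic in more than two thirds of them. Its analysis consists of one computation of an expectation and one use of the bounded differences inequality. The method also recovers their theorem on links of large odd girth.
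\end{abstract}

\maketitle

\section{Introduction}

A basic question of Ramsey theory is how large an independent set is forced by forbidding a small configuration. For $k$-uniform hypergraphs ($k$-graphs) $H_1$ and $H_2$, write $r(H_1,H_2)$ for the least $N$ such that every $H_1$-free $k$-graph on $N$ vertices has a copy of $H_2$ in its complement. The question then concerns the growth of $r(H,K_n^{(k)})$, where $H$ is fixed and $K_n^{(k)}$ is the complete $k$-graph of order $n$.

For graphs this growth is at most polynomial. For $3$-graphs it is at least exponential already when $H$ is $K_4^{(3)}\setminus e$, which consists of three edges on four vertices. Erd\H{o}s and Hajnal~\cite{ErHa} showed in 1972 that
\[
2^{\Omega(n)}\le r(K_4^{(3)}\setminus e,K_n^{(3)})\le n^{O(n)},
\]
the lower bound coming from the cyclic triangles of a random tournament. The gap was closed in 2019 by Fox and He~\cite{FoHe}. All four theorems in this introduction are theirs, and our contribution is a simpler proof of the lower bounds.

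\begin{thm}\label{thm:main}
As $n\to\infty$, $r(K_4^{(3)}\setminus e,K_n^{(3)})=n^{\Theta(n)}$.
\end{thm}

We know of four earlier proofs of the lower bound. Each labels the pairs of vertices at random by elements of a sparse auxiliary structure, and each has two stages. One first shows that large sets of labels always contain a prescribed pattern, and then counts the labelings that avoid this pattern. Fox and He use a random graph of large girth, and count by entropy and recoloring. Conlon, Fox, Gunby, He, Mubayi, Suk, and Verstra\"ete~\cite{CFGHMSV} use a random oriented $3$-graph of large girth and a three-step exposure argument. The short proof of Mulrenin and Pohoata~\cite{MuPo} uses a digraph on the flags of a projective plane, a point-line incidence bound, and the hypergraph container theorem. Bai, Hu, Liu, and Wang~\cite{BHLW} combine a random palette with containers.

Our proof needs neither stage. We repeat the construction of Erd\H{o}s and Hajnal $d\approx\log_4 n$ times independently, and keep a triple if it is cyclic in more than two thirds of the $d$ tournaments. On average, an $n$-set contains $\Omega(n^2)$ triples that are cyclic in all the tournaments, no two sharing a pair. To make the set independent, one must therefore reverse a constant fraction of its $d\binom n2$ arcs. By concentration of measure, it is independent with probability $e^{-\Omega(dn^2)}=n^{-\Omega(n^2)}$, which is what the union bound requires.

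The argument applies to other forbidden links. The \emph{link} of a vertex $v$ in a $3$-graph is the graph of pairs that form an edge with $v$. For a graph $G$, let $L_G$ be the $3$-graph obtained by adding the same new vertex to every edge of $G$. Thus $L_{K_3}=K_4^{(3)}\setminus e$.

\begin{thm}\label{thm:link}
Every fixed non-bipartite graph $G$ satisfies $r(L_G,K_n^{(3)})=n^{\Theta(n)}$.
\end{thm}

Recall that a graph has \emph{odd girth} greater than $g$ if it has no odd cycle of length at most $g$, and let $K_{n,n,n}^{(3)}$ denote the complete tripartite $3$-graph with parts of size $n$. Fox and He derive their lower bounds from the next statement, in which the implied constant is absolute.

\begin{thm}\label{thm:girth}
Let $g\ge3$ and let $n$ be large in terms of $g$. Some $3$-graph on $n^{\Omega(n/g)}$ vertices has all links of odd girth greater than $g$ and has no $K_{n,n,n}^{(3)}$ in its complement.
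\end{thm}

Replacing ``two thirds'' by $1-1/g$ gives this statement with $g^2$ in place of $g$ in the exponent, which is enough for Theorems~\ref{thm:main} and~\ref{thm:link}. To obtain the exponent as stated, we keep the same tournaments and measure distance in a different metric.

The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:link} follow from the case of complete links.

\begin{thm}\label{thm:upper}
If $s,n\ge3$, then $r(L_{K_s},K_n^{(3)})<(2n)^{sn}$.
\end{thm}

The tools we use are classical. Bounding the probability that a structure is absent through the concentration of a packing number is an idea of Bollob\'as~\cite{Bo}, and Lemma~\ref{lem:packing} is the usual deletion argument from that method (see \cite[Section~7.3]{AlSp}). Applying concentration to the distance from a set is the standard martingale approach to isoperimetry in the cube (see \cite[Section~7.5]{AlSp}). Our $3$-graph can also be viewed as a variant of the construction in~\cite{FoHe}, in which the auxiliary graph joins nearly antipodal points of $\{0,1\}^d$. The use of that graph in Ramsey theory goes back to Erd\H{o}s~\cite{Er}.

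\medskip
\noindent{\bf Organization.} Section~\ref{sec:construction} gives the construction, and Section~\ref{sec:lower} deduces the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:link}. Section~\ref{sec:girth} proves Theorem~\ref{thm:girth} and is needed only for the dependence on $g$. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:closing} extends the construction to higher uniformity.

\section{The Lower Bound Construction}\label{sec:construction}

Fix integers $g\ge3$ and $d\ge1$; for Theorem~\ref{thm:main}, take $g=3$. Let $T=(T_1,\dots,T_d)$ be a sequence of tournaments on $[N]$. The \emph{defect} of a triple is the number of indices $i$ for which it is not a cyclic triangle of $T_i$. Define $\Gamma(T)$ to be the $3$-graph on $[N]$ whose edges are the triples of defect less than $d/g$.

\begin{lem}\label{lem:links}
For every $T$, all links of $\Gamma(T)$ have odd girth greater than $g$.
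\end{lem}

\begin{proof}
Suppose $u_1,\dots,u_\ell$ is a cycle of odd length $\ell\le g$ in the link of $v$, with indices taken modulo $\ell$. As $\ell$ is odd, in each $T_i$ some two consecutive vertices $u_j,u_{j+1}$ are both in-neighbors or both out-neighbors of $v$, and then $\{v,u_j,u_{j+1}\}$ is not cyclic in $T_i$. The defects of the $\ell$ edges $\{v,u_j,u_{j+1}\}$ therefore sum to at least $d$. This is impossible, since each is less than $d/g$.
\end{proof}

\section{The lower bound in Theorems~\ref{thm:main} and~\ref{thm:link}}\label{sec:lower}

We use the bounded differences inequality~\cite{Mc} for fair coins, and recall its proof.

\begin{lem}\label{lem:bd}
Let $X$ be a function of $M$ independent uniform bits that changes by at most $1$ when one bit is flipped. Then $\Pr[X\le\E X-t]\le e^{-2t^2/M}$ for all $t\ge0$.
\end{lem}

\begin{proof}
Reveal the bits one at a time. Given the earlier bits, the next one changes the conditional expectation of $X$ by $c$ or $-c$ with equal probability, for some $0\le c\le1/2$. Hence $\E e^{\lambda(\E X-X)}\le\cosh(\lambda/2)^M\le e^{\lambda^2M/8}$. Apply Markov's inequality with $\lambda=4t/M$.
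\end{proof}

Given $n\ge1$, let $d$ be the integer with
\begin{equation}\label{eq:d}
2n\le4^d<8n,
\end{equation}
and choose $T_1,\dots,T_d$ independently and uniformly at random. Fix disjoint $n$-sets $I,J,K\subseteq[N]$, and call a triple \emph{transversal} if it meets all three. Call a triple \emph{perfect} if its defect is zero. Let $\nu$ be the largest size of a family of perfect transversal triples in which no two share a pair of vertices.

\begin{lem}\label{lem:packing}
We have $\E\nu\ge n^2/10$.
\end{lem}

\begin{proof}
In a random tournament a triple is cyclic with probability $1/4$, even given the orientation of one of its pairs. Two distinct triples share at most one pair. So each triple is perfect with probability $p=4^{-d}$, and any two are both perfect with probability $p^2$.

There are $n^3$ transversal triples, and $3n^2\binom n2\le\frac32n^4$ ways to choose two of them that share a pair. Start with all the perfect transversal triples, and for every two that share a pair, discard one. With $\theta=pn$, this gives
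\[
\E\nu\ge pn^3-\tfrac32p^2n^4=\big(\theta-\tfrac32\theta^2\big)n^2 .
\]
By~\eqref{eq:d} we have $\frac18\le\theta\le\frac12$, and the concave function $\theta-\frac32\theta^2$ exceeds $\frac1{10}$ at both ends of this interval.
\end{proof}

\begin{prop}\label{prop:lower}
Let $g\ge3$, $n\ge1$, and $N=\lfloor n^{n/(900g^2)}\rfloor$. With positive probability, the complement of $\Gamma(T)$ contains no $K_{n,n,n}^{(3)}$.
\end{prop}

\begin{proof}
Fix $I,J,K$ as above. A \emph{reversal} changes the direction of one arc in one of the tournaments. Let $X$ be the least number of reversals after which no transversal triple is an edge of $\Gamma(T)$. This number is finite, since making all the tournaments transitive removes every edge. It depends only on the $3dn^2$ arcs between the sets $I,J,K$, and one reversal changes it by at most $1$.

A perfect triple remains an edge until at least $d/g$ reversals have been made on its three pairs. For triples that share no pair, these are different reversals. Thus $X\ge\nu d/g$, and Lemma~\ref{lem:packing} gives $\E X\ge dn^2/(10g)$. By Lemma~\ref{lem:bd} with $t=\E X$,
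\[
\Pr[\text{no transversal triple is an edge}]=\Pr[X=0]
\le\exp\Big(-\frac{2(\E X)^2}{3dn^2}\Big)
\le\exp\Big(-\frac{dn^2}{150g^2}\Big).
\]
Since $n\le4^d\le e^{2d}$, the number of choices of $(I,J,K)$ is less than $N^{3n}\le e^{dn^2/(150g^2)}$. The union bound completes the proof.
\end{proof}

If $G$ contains an odd cycle of length $g$, then $\Gamma(T)$ is $L_G$-free by Lemma~\ref{lem:links}. Hence
\[
r(L_G,K_{3n}^{(3)})\ge r(L_G,K_{n,n,n}^{(3)})>n^{n/(900g^2)}
\]
for every $n\ge1$. As $r(L_G,K_n^{(3)})$ is nondecreasing in $n$, this proves the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:link}.

\section{Proof of Theorem~\ref{thm:girth}}\label{sec:girth}

The factor $g^2$ above appears because the exponent in Lemma~\ref{lem:bd} is quadratic in $t$. We now replace Hamming distance by distance in an expander, for which the exponent is linear. Keep $d$ as in~\eqref{eq:d}, and put
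\[
R=90,\qquad \eps=2^{-d/(6Rg)},\qquad \lambda=\frac{\ln(1/\eps)}{R}.
\]
Throughout this section $n$, and hence $d$, is large in terms of $g$. In particular, $\lambda\ge1$.

\subsection{The auxiliary metric}

We use a random Cayley graph, as in Alon and Roichman~\cite{AlRo}. Write $\one$ for the all-ones vector in $\F_2^d$.

\begin{lem}\label{lem:cayley}
There are vectors $a_1,\dots,a_m\in\F_2^d$ with the following properties.
\begin{enumerate}
\item The vector $\one$ is not a sum of at most $Rg$ of them.
\item For all nonzero $\xi\in\F_2^d$, the average $\beta(\xi)=\frac1m\sum_{i=1}^m(-1)^{\xi\cdot a_i}$ satisfies $|\beta(\xi)|\le\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $m=\lceil\eps^{-3}\rceil$ vectors independently and uniformly. Repeated terms in a sum cancel, and the sum over any nonempty set of indices is uniform. So (1) fails with probability at most $(m+1)^{Rg}2^{-d}\le3^{Rg}2^{-d/2}$. For $\xi\ne0$, the signs $(-1)^{\xi\cdot a_i}$ are independent and uniform. Applying Lemma~\ref{lem:bd} to the number of signs of each kind, we see that (2) fails with probability at most $2^{d+1}e^{-\eps^2m/2}\le2^{d+1}e^{-1/(2\eps)}$. Both bounds tend to zero as $d\to\infty$.
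\end{proof}

Fix such vectors. Let $\|x\|$ be the least number of them with sum $x$ if fewer than $R$ suffice, and let $\|x\|=R$ otherwise. Then $\|0\|=0$, $\|\one\|=R$, and $\|x+y\|\le\|x\|+\|y\|$. The next lemma takes the place of Lemma~\ref{lem:bd}. It is an instance of the principle that a spectral gap implies concentration~\cite{AlMi}.

\begin{lem}\label{lem:conc}
Let $X$ be a function of $M$ independent uniform elements of $\F_2^d$. Suppose that changing one argument from $x$ to $y$ changes $X$ by at most $\|x+y\|$. Then $\E e^{\lambda(\E X-X)}\le e^{2\lambda M}$.
\end{lem}

\begin{proof}
First let $M=1$, and put $\phi=e^{\lambda X}$ and $\psi=e^{-\lambda X}$. Then $\phi(x)\psi(x+a_i)\le e^\lambda$ for all $x$ and $i$, and $\max\phi\cdot\max\psi\le e^{\lambda R}=1/\eps$. Write $\hat\phi(\xi)=\E_x\phi(x)(-1)^{\xi\cdot x}$, and similarly for $\psi$. By Fourier expansion, property (2), the Cauchy--Schwarz inequality and Parseval's identity,
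\[
e^\lambda\ge\E_{x,i}\,\phi(x)\psi(x+a_i)=\sum_\xi\hat\phi(\xi)\hat\psi(\xi)\beta(\xi)
\ge\E\phi\,\E\psi-\eps\sqrt{\E[\phi^2]\,\E[\psi^2]}\ge\E\phi\,\E\psi-1.
\]
Jensen's inequality now gives $\E e^{\lambda(\E X-X)}\le\E\phi\,\E\psi\le e^\lambda+1\le e^{2\lambda}$.

For general $M$, let $X_j$ be the conditional expectation of $X$ given its first $j$ arguments. Once the first $j-1$ arguments are fixed, $X_j$ is a function of the $j$th that satisfies the hypothesis and has mean $X_{j-1}$. So the conditional expectation of $e^{\lambda(X_{j-1}-X_j)}$ is at most $e^{2\lambda}$. Applying this for $j=M,M-1,\dots,1$ proves the lemma.
\end{proof}

\subsection{The modified construction}

For distinct $u,v\in[N]$, let $x_{uv}\in\F_2^d$ have $i$th coordinate $1$ exactly when $u\to v$ in $T_i$. The vectors $x_{uv}$ with $u<v$ are independent and uniform, and $x_{vu}=x_{uv}+\one$. A perfect triple satisfies $x_{uv}=x_{vw}$ for every ordering $u,v,w$ of its vertices. Define $\Gamma^*(T)$ to consist of the triples that satisfy
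\[
\|x_{uv}+x_{vw}\|<R\qquad\text{for every ordering $u,v,w$ of their vertices.}
\]

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
If $u_1,\dots,u_\ell$ were a cycle of odd length $\ell\le g$ in the link of a vertex $v$ of $\Gamma^*(T)$, then
\[
\one=\sum_{j=1}^\ell(x_{u_jv}+x_{vu_j})=\sum_{j=1}^\ell(x_{u_jv}+x_{vu_{j+1}})
\]
would be a sum of fewer than $Rg$ of the $a_i$, contrary to property (1). So all links have odd girth greater than $g$.

Fix disjoint $n$-sets $I,J,K$, and let
\[
X=\min_{T'}\sum_{\{u,v\}}\|x_{uv}+x'_{uv}\|.
\]
Here the sum is over the $3n^2$ pairs between the three sets. The minimum is over all sequences $T'$ of $d$ tournaments for which $\Gamma^*(T')$ has no transversal edge, and the $x'_{uv}$ are the vectors of $T'$. Such a sequence exists: since $\|\one\|=R$, we may take $d$ copies of one transitive tournament. By the triangle inequality, $X$ satisfies the hypothesis of Lemma~\ref{lem:conc} with $M=3n^2$.

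For any such $T'$, each perfect transversal triple of $T$ has an ordering $u,v,w$ with
\[
R=\|x'_{uv}+x'_{vw}\|\le\|x_{uv}+x'_{uv}\|+\|x_{vw}+x'_{vw}\|,
\]
where we used $x_{uv}=x_{vw}$. Thus $X\ge R\nu$, and $\E X\ge9n^2$ by Lemma~\ref{lem:packing}. If $\Gamma^*(T)$ has no transversal edge then $X=0$, and by Markov's inequality and Lemma~\ref{lem:conc},
\[
\Pr[X=0]\le e^{-\lambda\E X}\,e^{6\lambda n^2}\le e^{-3\lambda n^2}.
\]
Take $N=\lfloor e^{\lambda n}\rfloor$. There are fewer than $N^{3n}$ choices of $(I,J,K)$, so for some $T$ the complement of $\Gamma^*(T)$ contains no $K_{n,n,n}^{(3)}$. Finally, $2^d\ge\sqrt n$ gives $e^{\lambda n}=2^{dn/(6R^2g)}\ge n^{n/(12R^2g)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We include the upper bound for completeness and claim no novelty for it. The proof is the greedy argument of Erd\H{o}s and Rado~\cite{ErRa} with an unbalanced threshold, as in~\cite{CoFoSu,FoHe}, written without the vertex online Ramsey game.

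\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\Gamma$ be an $L_{K_s}$-free $3$-graph on $N=2^n(2n)^{(s-2)n}<(2n)^{sn}$ vertices. We maintain disjoint vertex sets $U$ and $S$ such that $|S|\ge2n$ and every edge inside $U\cup S$ has at most one vertex in $U$. Initially $U=\emptyset$ and $S=V(\Gamma)$. For $u\in U$ and $w\in S$, let $S_{uw}$ be the set of $x\in S$ such that $\{u,w,x\}$ is an edge. While $|U|<n$, perform one of the following steps.
\begin{enumerate}
\item[(a)] If $|S_{uw}|\ge|S|/(2n)$ for some $u\in U$ and $w\in S$, replace $S$ by $S_{uw}$.
\item[(b)] Otherwise, choose any $w\in S$, delete $\bigcup_{u\in U}S_{uw}$ from $S$, and move $w$ from $S$ to $U$.
\end{enumerate}
Both steps preserve the condition on edges. Step (b) occurs at most $n$ times, and each time $S$ loses at most $1+(n-1)|S|/(2n)\le|S|/2$ vertices.

For $u\in U$, consider the clique number of the link of $u$ restricted to $S$. It lies between $1$ and $s-1$ and never increases. It drops whenever step (a) is applied to $u$, since every clique in $S_{uw}$ extends by $w$. Hence step (a) occurs at most $(s-2)(n-1)$ times in all. After every step we therefore still have
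\[
|S|\ge N\cdot2^{-n}(2n)^{-(s-2)(n-1)}=(2n)^{s-2}\ge2n .
\]
So the process reaches $|U|=n$, and $U$ is an independent set.
\end{proof}

A graph $G$ on $s$ vertices satisfies $L_G\subseteq L_{K_s}$. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:link}.

\section{Closing Remarks}\label{sec:closing}

Sections~\ref{sec:construction} and~\ref{sec:lower} rest on two facts about a single random tournament. Its cyclic triangles avoid the forbidden hypergraph, and the event that a triple is cyclic is independent of the orientation of any one pair. The higher order tournaments studied by Leader and Tan~\cite{LeTa} have the analogous properties. This gives a short proof of the following bound, which was obtained with containers in~\cite{BHLW,MuPo}.

\begin{prop}
For fixed $k\ge3$ and large $n$, there is a $k$-graph on $n^{\Omega(n^{k-2})}$ vertices with no three edges on $k+1$ vertices and no independent set of size $kn$.
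\end{prop}

\begin{proof}
Let $\sigma$ be a uniformly random alternating $\pm1$-valued function on the ordered $(k-1)$-tuples of distinct elements of $[N]$. It is given by one independent sign for each $(k-1)$-set. Call a $k$-set \emph{cyclic} if $\sigma(W,a)\ne\sigma(W,b)$ for each of its orderings $(W,a,b)$, where $W$ is a $(k-2)$-tuple. For $v_1<\dots<v_k$, this says that $(-1)^i\sigma(v_1,\dots,v_{i-1},v_{i+1},\dots,v_k)$ does not depend on $i$. So a $k$-set is cyclic with probability $2^{1-k}$, even given the sign of one of its $(k-1)$-subsets.

Three $k$-sets on $k+1$ vertices have the form $(W,a,b)$, $(W,b,c)$, $(W,c,a)$. They cannot all be cyclic, as three signs cannot be pairwise different. Let $d$ be least with $p=2^{(1-k)d}\le1/(kn)$, so that $d=\Theta(\log n)$ and $p=\Theta(1/n)$. Take $d$ independent copies of $\sigma$, and let the edges be the $k$-sets that are cyclic in more than $2d/3$ of them. Any three edges are cyclic in a common copy, so they do not lie on $k+1$ vertices.

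Fix $k$ disjoint $n$-sets. Let $\nu$ be the largest number of transversal $k$-sets that are cyclic in all $d$ copies, no two sharing $k-1$ vertices. The deletion argument of Lemma~\ref{lem:packing} gives
\[
\E\nu\ge pn^k-\tfrac k2p^2n^{k+1}\ge\tfrac12pn^k=\Omega(n^{k-1}).
\]
Let $X$ be the least number of sign changes that remove all transversal edges. It is finite, since no $k$-set is cyclic when all increasing tuples have sign $+1$, and it is at least $\nu d/3$. It depends on $kdn^{k-1}$ signs, so Lemma~\ref{lem:bd} gives $\Pr[X=0]\le e^{-\Omega(dn^{k-1})}$. A union bound over fewer than $N^{kn}$ choices of the $k$ sets allows $N=e^{\Omega(dn^{k-2})}=n^{\Omega(n^{k-2})}$.
\end{proof}

We have not optimized any constants. Fox and He~\cite{FoHe} conjecture that $r(L_G,K_n^{(3)})=n^{(c_G+o(1))n}$ for some constant $c_G$ whenever $G$ is non-bipartite. Section~\ref{sec:upper} gives $r(K_4^{(3)}\setminus e,K_n^{(3)})\le(4n)^n$, and it would be interesting to know how close to this bound a construction from independent tournaments can come.

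\end{document}
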